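\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bi}[1]{\textbf{\textit{#1}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{Synchronizing factors of graphs of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $O(G)$ conjecture of Ashley, Marcus and Tuncel and the bunchy factor conjecture of MacDonald extend the road colouring theorem to graphs of non-constant out-degree. We show that the two conjectures are equivalent. We also prove both of them for graphs of rank at most three, where the rank counts independent linear coincidences among the branching states. This covers every graph with at most four branching states for each pair of types, whatever the edge multiplicities, as well as families with arbitrarily many such states. The proof counts the colourings that have no stable pair, and ends with the Littlewood--Offord inequality. In full generality the conjectures remain open.
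\end{abstract}

\section{Introduction}

A \bi{graph} is here a finite, strongly connected, directed multigraph with at least one edge. Its vertices are called states. A \bi{right resolver} $\Phi\colon G\to H$ is a graph homomorphism that maps the edges leaving any state $u$ bijectively onto the edges leaving $\Phi(u)$. One may view it as a colouring of the edges of $G$ by those of $H$. We write $G_I=\Phi^{-1}(I)$ for the fibre over a state $I$. A path $w$ starting at $I$ has a unique lift starting at any $u\in G_I$, and we denote the end of this lift by $u\cdot w$. The resolver is \bi{synchronizing} if for any $u,v$ in a common fibre there is a path $w$ with $u\cdot w=v\cdot w$. Then $H$ is a \bi{synchronizing factor} of $G$. A graph is \bi{minimal} if it has no synchronizing factor with fewer states.

Ashley, Marcus and Tuncel \cite{AMT} showed that among the targets of right resolvers from $G$ there is a unique smallest one, $M(G)$, and that all right resolvers $G\to M(G)$ agree on states. The image of a state in $M(G)$ is its \bi{type}. Any right resolver $G\to H$ identifies $M(G)$ with $M(H)$ and preserves types. A graph is \bi{bunchy} if no state has two distinct out-neighbours of the same type. This article concerns the following two statements.

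\begin{enumerate}
\item The \bi{$O(G)$ conjecture} \cite{AMT}: every graph has, up to isomorphism, a unique minimal synchronizing factor.
\item The \bi{bunchy factor conjecture} \cite{Mac}: every graph has a bunchy synchronizing factor.
\end{enumerate}

The first arose in the classification of one-sided Markov chains. When $M(G)$ has a single state, both amount to the road colouring problem of Adler, Goodwyn and Weiss \cite{AGW}, solved by Trahtman \cite{Tra}; see \cite{BP} for the periodic case. MacDonald \cite{Mac} proved that the second conjecture implies the first. She established both when every state of $M(G)$ has a single out-neighbour, and also for \emph{almost bunchy} graphs, which have at most one branching state for each pair of types. Morrison \cite{Mor} extended the latter result to \emph{weakly almost bunchy} graphs, proved the bunchy factor conjecture for a further class, and gave numerical evidence.

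To state our result, fix a right resolver $\Phi\colon G\to H$ and states $I,J$ of $H$. An \bi{$(I,J)$-fork} is a state of $G_I$ with two distinct out-neighbours in $G_J$. Let $(X_n)$ be the stationary random walk on $G$ that leaves each state along a uniformly chosen edge, and let $\pi$ be its stationary distribution. Call a function $\eta\colon G_I\to\RR$ \bi{invisible} if
\begin{equation}\label{E:Inv}
\mathbb E\big[\eta(X_n)\,;\ \Phi(X_0)=K_0,\ldots,\Phi(X_n)=K_n\big]=0
\end{equation}
for all $n\ge0$ and all states $K_0,\ldots,K_n$ of $H$ with $K_n=I$. For $W\subseteq G_I$, let $R_\Phi(W)$ be the linear span of the invisible functions that take values in $\{0,\pm1\}$ and vanish outside $W$. Put $\rk_\Phi(W)=\dim R_\Phi(W)$. The \bi{rank} of $\Phi$ is the largest value of $\rk_\Phi(W)$ as $W$ ranges over the sets of all $(I,J)$-forks. It depends only on the restriction of $\Phi$ to states. The \bi{rank of $G$} is that of any right resolver $G\to M(G)$.

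For $n=0$, condition \eqref{E:Inv} reads $\sum_u\pi(u)\eta(u)=0$. Hence
\begin{equation}\label{E:Bound}
\rk_\Phi(W)\le |W|-1\qquad\text{for }W\ne\varnothing.
\end{equation}
The rank can be much smaller than this; see Example~\ref{Ex:Many}. Our results are summarized as follows.

\begin{theoremA}
\begin{enumerate}
\item A graph of rank at most $3$ has a bunchy synchronizing factor and a unique minimal synchronizing factor. In particular, this holds for every graph with at most four $(I,J)$-forks for each pair of types $I,J$.
\item The $O(G)$ conjecture is equivalent to the bunchy factor conjecture.
\end{enumerate}
\end{theoremA}

Point~2 settles the logical relation between the two conjectures. Point~1 is only a partial solution: we do not prove either conjecture for graphs of rank $4$ or more.

Section~\ref{S:Core} collects facts on stable pairs and describes the only bunchy graph that can be a minimal synchronizing factor of $G$. Section~\ref{S:Switch} contains the main argument. Instead of constructing one good colouring, we consider all the colourings obtained by exchanging two parallel colours at some of the forks, and show that they cannot all be bad. Point~1 is deduced in Section~\ref{S:Rank}, and Point~2 in Section~\ref{S:Equiv}.

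Several ingredients are classical. The induction on stable pairs is due to Culik, Karhum\"aki and Kari \cite{CKK}. The averaging argument of Lemma~\ref{L:Heavy} is Friedman's \cite{Fri}. Exchanging two colours at a state to create a stable pair goes back to Kari \cite{Kari}. Section~\ref{S:Equiv} lets the colouring depend on a finite past, in the spirit of \cite{AGW,AMT}.

\section{Stable pairs and cores}\label{S:Core}

Let $\Phi\colon G\to H$ be a right resolver. A \emph{congruence} is an equivalence relation $\theta$ that refines the fibres and is preserved by the action of edges. It yields a quotient graph $G/\theta$, with an edge $[u]\to[u\cdot e]$ for each class $[u]$ and each edge $e$ leaving $\Phi(u)$. The map $\Phi$ then factors into right resolvers $G\to G/\theta\to H$.

Two states $u,v$ of a fibre are \emph{stable} if for every path $w$ from $\Phi(u)$ there is a path $w'$ with $u\cdot ww'=v\cdot ww'$. A \emph{stable pair} consists of two distinct stable states. The following facts are standard \cite{CKK,Mac}, and follow directly from the unique lifting of paths.

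\begin{lemma}\label{L:Basic}
\begin{enumerate}
\item Stability is a congruence, and the projection onto the quotient by it is synchronizing.
\item A composite of synchronizing resolvers is synchronizing.
\item For right resolvers $G\xrightarrow{\Phi'}H'\xrightarrow{\Psi}H$, a stable pair for $\Phi'$ is a stable pair for $\Psi\circ\Phi'$.
\end{enumerate}
\end{lemma}

A \emph{minimal image} is a set $G_I\cdot w$ whose size $r$ is as small as possible. If $U$ is one, then so is every $U\cdot w$. Since $G$ is strongly connected, every state therefore lies in a minimal image. The next lemma is a familiar step in the proof of the road colouring theorem \cite{Tra,BP,Mac}.

\begin{lemma}\label{L:Images}
Suppose $x,y\notin U$, and $U\cup\{x\}$ and $U\cup\{y\}$ are minimal images in the same fibre. Then $x$ and $y$ are stable.
\end{lemma}

\begin{proof}
Given $w$, choose a path $w'$ that starts where $w$ ends and maps the whole fibre to $r$ states. The path $ww'$ acts injectively on both minimal images, and maps their union to at most $r$ states. Thus $x\cdot ww'=y\cdot ww'$.
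\end{proof}

We now pass to a notion that involves no colouring. Two paths in $G$ are \emph{matched} if they have the same sequence of types.

\begin{definition}
For states $u,v$ of the same type, write $u\approx v$ if any two matched paths starting at $u$ and $v$ extend to matched paths with a common end.
\end{definition}

A \emph{selection} from type $I$ to type $J$ is a map that sends each state of type $I$ to one of its out-neighbours of type $J$.

\begin{proposition}\label{P:Approx}
\begin{enumerate}
\item The relation $\approx$ is an equivalence relation.
\item If $u\approx v$, and $u',v'$ are out-neighbours of $u,v$ of the same type, then $u'\approx v'$.
\item Every class of $\approx$ is mapped to a single state by some composite of selections.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M^\sharp$ have the types as its states and the selections as its edges. Let $G^\sharp$ have the states of $G$, and an edge $u\to f(u)$ for each selection $f$ defined at $u$. Both are strongly connected, and there is an evident right resolver $G^\sharp\to M^\sharp$. Denote its stability relation by $\sim$.

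Let $x,y$ be distinct out-neighbours of a state $u$, both of the same type. Choose selections $f,f'$ that agree away from $u$ and satisfy $f(u)=x$, $f'(u)=y$. Choose a minimal image $U\ni u$. Lemma~\ref{L:Images}, applied to $f(U)$ and $f'(U)$, gives $x\sim y$.

Now let $u\sim v$, and let $u',v'$ be as in Point~2. For any selection $f$ between the relevant types, $u'\sim f(u)\sim f(v)\sim v'$. So Point~2 holds for $\sim$. Point~3 holds for $\sim$ as well, by merging two states at a time.

It remains to show that $\sim$ equals $\approx$. If $u\sim v$, the ends of any matched paths from $u,v$ are again $\sim$-related. They can be merged by selections, so $u\approx v$. Conversely, let $u\approx v$. A path of $M^\sharp$ traces matched paths from $u$ and $v$, which extend to matched paths with a common end. Until they first meet, the two extensions occupy distinct states, so both can be traced by a common sequence of selections. Thus $u\sim v$.
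\end{proof}

By Point~2, $\approx$ is a congruence for every right resolver $G\to M(G)$. The quotient is bunchy and does not depend on that resolver. We call it the \emph{core} of $G$ and denote it by $C(G)$.

\begin{proposition}\label{P:Core}
\begin{enumerate}
\item If $H$ is a synchronizing factor of $G$, then $C(H)\cong C(G)$.
\item The graph $C(G)$ is minimal.
\item If $G$ is bunchy, then $C(G)$ is a synchronizing factor of $G$.
\end{enumerate}
In particular, a bunchy minimal synchronizing factor of $G$ is isomorphic to $C(G)$.
\end{proposition}

\begin{proof}
Let $\Phi\colon G\to H$ be a right resolver such that any two states of a fibre are the starts of matched paths with a common end. We claim that $u\approx v$ if and only if $\Phi(u)\approx\Phi(v)$. For the direct implication, lift two matched paths to $G$, extend them and project. For the converse, project two matched paths to $H$, extend them and lift. The lifts end in one fibre, and can then be brought together. The claim gives $C(G)\cong C(H)$.

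The hypothesis holds for synchronizing resolvers, which proves Point~1. It also holds for $G\to C(G)$, so $C(C(G))\cong C(G)$. A synchronizing factor of $C(G)$ thus has core $C(G)$, and cannot have fewer states. This is Point~2.

In a bunchy graph, the states along a path are determined by its start and its types. So if $u\approx v$, a path of $C(G)$ with suitable types merges $u$ and $v$. This is Point~3. The last assertion follows because a right resolver that is bijective on states is an isomorphism.
\end{proof}

\begin{remark}
In the notation of \cite{Mac}, the core is the minimal synchronizing factor of the maximal bunchy factor $B(G)$, and the uniqueness of a bunchy minimal synchronizing factor is already proved there. We need the description above for Section~\ref{S:Equiv}.
\end{remark}

Finally, we record how the rank behaves under changes of resolver.

\begin{lemma}\label{L:Mono}
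\begin{enumerate}
\item Suppose the fibres of $\Phi'\colon G\to H'$ refine those of $\Phi\colon G\to H$, and $W$ lies in a fibre of $\Phi'$. Then $\rk_{\Phi'}(W)\le\rk_\Phi(W)$.
\item For right resolvers $G\xrightarrow{\Phi'}H'\xrightarrow{\Psi}H$, the rank of $\Psi$ is at most that of $\Psi\circ\Phi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each event in \eqref{E:Inv} for $\Phi$ is a disjoint union of such events for $\Phi'$. So a function invisible for $\Phi'$, extended by zero, is invisible for $\Phi$. This proves Point~1.

The process $\Phi'(X_n)$ is the stationary walk on $H'$, and every state above an $(I,J)$-fork of $\Psi$ is an $(I,J)$-fork of $\Psi\circ\Phi'$. Hence the injective map $\eta\mapsto\eta\circ\Phi'$ preserves invisibility, the set of values, and the property of being supported on forks. This proves Point~2.
\end{proof}

\section{Exchanging two colours}\label{S:Switch}

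This section shows that recolouring produces a stable pair unless the forks carry many invisible functions.

\begin{definition}
A \emph{switch} consists of a right resolver $\Phi\colon G\to H$ and two edges $a,b$ of $H$, both from $I$ to $J$, such that the set
\[W=\{u\in G_I\mid u\cdot a\ne u\cdot b\}\]
is non-empty. For $\eps\in\{\pm1\}^W$, let $\Phi_\eps$ be the right resolver obtained by exchanging the colours $a$ and $b$ at those $u\in W$ with $\eps(u)=-1$. The switch is \emph{blocked} if no $\Phi_\eps$ has a stable pair.
\end{definition}

\begin{theorem}\label{T:Blocked}
If a switch is blocked, then $W$ has a non-empty subset $W'$ whose rank $d=\rk_\Phi(W')$ satisfies
\[d\ge4\qquad\text{and}\qquad 2^{|W'|}<6^d.\]
\end{theorem}

We begin with a reduction. Among the blocked switches on $G$ whose fibres refine those of $\Phi$ and whose set $W$ is contained in the given one, choose one with the most fibres. By Lemma~\ref{L:Mono}, it is enough to prove the two inequalities for this switch, with $W'$ its whole set $W$. We therefore assume for the rest of the section that our switch is blocked and \emph{tight}: no blocked switch has strictly finer fibres and its set of forks inside $W$. Put
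\[k=|W|,\qquad R=R_\Phi(W),\qquad d=\dim R.\]

For a function $\psi$ on a fibre $G_K$, let $\langle\psi\rangle$ be its mean with respect to $\pi$ conditioned on $G_K$. For a path $w$ of $H$ ending at $K$, let $w_\eps\psi$ be the function $u\mapsto\psi(u\cdot w)$, the action being that of $\Phi_\eps$. Stationarity of $\pi$ gives
\begin{equation}\label{E:Average}
\langle\psi\rangle=\sum_{e\colon K'\to K}q_e\,\langle e_\eps\psi\rangle,\qquad
q_e=\frac{\pi(G_{K'})}{\deg^+(K')\,\pi(G_K)}>0,\qquad\sum_e q_e=1.
\end{equation}
For a function $\psi$ on $G_J$, define $\partial\psi$ on $W$ by
\[\partial\psi(u)=\psi(u\cdot a)-\psi(u\cdot b),\]
the action now being that of $\Phi$. We regard functions on $W$ as functions on $G_I$ that vanish outside $W$. With pointwise products, one then has
\begin{equation}\label{E:Diff}
a_\eps\psi-b_\eps\psi=\eps\,\partial\psi .
\end{equation}

By a \emph{family} we mean a choice, for each state $K$ of $H$, of a vector space $S(K)$ of functions on $G_K$ of mean zero. It is \emph{$\eps$-invariant} if $e_\eps S(K)\subseteq S(K')$ for every edge $e\colon K'\to K$.

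\begin{lemma}\label{L:Heavy}
For every $\eps$ there is an $\eps$-invariant family $N_\eps$ such that the space $\Lambda_\eps=\eps\,\partial N_\eps(J)$ has the following properties.
\begin{enumerate}
\item $\Lambda_\eps\subseteq N_\eps(I)\cap R$.
\item For each $v\in W$, the space $\Lambda_\eps$ contains a function with values in $\{0,\pm1\}$ that is non-zero at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work with $\Phi_\eps$. Call a subset $B$ of a fibre \emph{collapsible} if $B\cdot w$ has at most one element for some path $w$. Let $\omega$ be the largest value of $\langle1_B\rangle$ over all collapsible sets in all fibres, and call $B$ \emph{heavy} if it is collapsible and attains this value.

Preimages of collapsible sets are collapsible. By \eqref{E:Average}, the preimage of a heavy set under any edge, and hence under any path, is heavy. Let $N_\eps(K)$ be the span of the functions $1_B-\omega$, for $B\subseteq G_K$ heavy. This is an $\eps$-invariant family.

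Every $\psi\in N_\eps(K)$ satisfies $\langle w_\eps\psi\rangle=0$ for all paths $w$ ending at $K$. Summing over the paths through a given sequence of states shows that $\psi$ is invisible. By \eqref{E:Diff}, $\Lambda_\eps$ lies in $N_\eps(I)$. It is spanned by the functions $\eps\,\partial1_B$, which take values in $\{0,\pm1\}$ and vanish outside $W$. This proves Point~1.

Let $x,y$ be the two states $v\cdot a$ and $v\cdot b$. They are distinct, hence not stable. So there is a path $w$ such that $x\cdot w$ and $y\cdot w$ cannot be merged. By strong connectivity, every state lies in a preimage of a heavy set, and thus in a heavy set. A heavy set containing $x\cdot w$ omits $y\cdot w$. Its preimage $B$ under $w$ is heavy, contains $x$ and omits $y$. Hence $\partial1_B(v)\ne0$, which proves Point~2.
\end{proof}

Tightness enters through the next lemma.

\begin{lemma}\label{L:Tight}
Let $S$ be a non-zero $\eps$-invariant family, and let $v\in W$. Then $\partial\psi(v)\ne0$ for some $\psi\in S(J)$.
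\end{lemma}

\begin{proof}
Suppose not. Declare two states of a fibre $G_K$ equivalent if all functions of $S(K)$ agree on them. By invariance, this is a congruence $\theta$ for $\Phi_\eps$. It is strictly finer than the partition into fibres, since a non-zero function of mean zero is not constant.

Factor $\Phi_\eps$ as $G\xrightarrow{\Phi'}G/\theta\to H$. The states $v\cdot a$ and $v\cdot b$ are equivalent, so the two edges above $a$ and $b$ that leave the class $[v]$ have the same end. Together with $\Phi'$ they form a switch, whose set of forks is $W\cap[v]$. Each recolouring of this switch, followed by $G/\theta\to H$, is one of the resolvers $\Phi_{\eps'}$. By Lemma~\ref{L:Basic}, the new switch is blocked. This contradicts tightness.
\end{proof}

We can now compare different colourings. For a set $X\subseteq\{\pm1\}^W$, let $Z(X)$ be the set of forks at which the elements of $X$ do not all agree. Put $N_X=\bigcap_{\eps\in X}N_\eps$.

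\begin{lemma}\label{L:Common}
If $|X|\ge2$ and $N_X\ne0$, then there is a $\psi\in N_X(J)$ such that $\partial\psi$ does not vanish identically on $Z(X)$.
\end{lemma}

\begin{proof}
Otherwise, for $\psi\in N_X(J)$, the functions $a_\eps\psi$ and $b_\eps\psi$ do not depend on $\eps\in X$. The other edges act in the same way for all $\eps$. Thus $N_X$ is $\eps$-invariant for each $\eps\in X$. This contradicts Lemma~\ref{L:Tight} for any $v\in Z(X)$.
\end{proof}

\begin{lemma}\label{L:Count}
\begin{enumerate}
\item If $\eps$ and $\eps'$ differ at exactly one fork, then $\Lambda_\eps\cap\Lambda_{\eps'}=0$.
\item If $\Lambda_\eps=\Lambda_{\eps'}$ and this space is a line, then $\eps'=\pm\eps$.
\item If $X$ is non-empty and $N_X\ne0$, then $|X|\le2^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $v$ be the fork in question, and suppose the intersection is non-zero. Then $N_\eps\cap N_{\eps'}\ne0$, and Lemma~\ref{L:Common} gives a common $\psi$ with $\partial\psi(v)\ne0$. The function $\eps\,\partial\psi-\eps'\partial\psi$ lies in $R$, so it has mean zero. But it is non-zero and supported at $v$ alone, which is absurd.

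2. By Lemma~\ref{L:Heavy}, the line is spanned by a function $\eta\in\{\pm1\}^W$. If $\eps\ne\eps'$, Lemma~\ref{L:Common} gives a common $\psi$ with $\partial\psi\ne0$. Then $\eps\,\partial\psi=c\eta$ and $\eps'\partial\psi=c'\eta$ with $c,c'\ne0$. So $\partial\psi$ vanishes nowhere, and $\eps'/\eps$ is constant.

3. For $Q\subseteq W$, let $d(Q)$ be the dimension of the space of functions in $R$ that vanish outside $Q$. We prove $|X|\le2^{d(Z)}$ by induction on the size of $Z=Z(X)$. If $Z$ is empty, then $|X|=1$. Otherwise take $\psi$ as in Lemma~\ref{L:Common}, and let $Q\ne\varnothing$ be the set of points of $Z$ at which $\partial\psi\ne0$.

The functions $\eps\,\partial\psi$, $\eps\in X$, lie in $R$ and agree outside $Q$. They therefore lie in an affine space of dimension $d(Q)$. A point of that space is determined by $d(Q)$ of its coordinates, and each coordinate of $\eps\,\partial\psi$ takes at most two values. Hence there are at most $2^{d(Q)}$ such functions, and so at most $2^{d(Q)}$ restrictions $\eps|_Q$.

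Split $X$ according to $\eps|_Q$. Each part $X'$ satisfies $N_{X'}\ne0$ and $Z(X')\subseteq Z\setminus Q$, so it has at most $2^{d(Z\setminus Q)}$ elements. Finally, $d(Q)+d(Z\setminus Q)\le d(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Blocked}]
The spaces $\Lambda_\eps$ are non-zero subspaces of $R$. Point~1 of Lemma~\ref{L:Count} thus gives $d\ge2$, and then \eqref{E:Bound} gives $k\ge3$.

Suppose $d\le3$. Call $\eps$ \emph{thin} if $\Lambda_\eps$ is a line. By Point~1, of any two sign vectors that differ at exactly one fork, at least one is thin. So there are at least $2^{k-1}$ thin vectors. Each determines a pair of opposite functions $\pm\eta\in\{\pm1\}^W\cap R$ spanning $\Lambda_\eps$. By Point~2, at most two thin vectors give the same pair. Consequently the equation
\[\sum_{u\in W}\pi(u)\eta(u)=0\]
has at least $2^{k-1}$ solutions $\eta\in\{\pm1\}^W$.

All $\pi(u)$ are positive, so the sets $\eta^{-1}(1)$ for these solutions form an antichain. By Sperner's theorem there are at most $\binom{k}{\lfloor k/2\rfloor}$ of them; this is Erd\H{o}s's form of the Littlewood--Offord inequality \cite{Erd}. Since $\binom{k}{\lfloor k/2\rfloor}<2^{k-1}$ for $k\ge3$, we have a contradiction. Hence $d\ge4$.

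For the second inequality, note that the $d$-dimensional space $R$ contains fewer than $3^d$ non-zero functions with values in $\{0,\pm1\}$. By Lemma~\ref{L:Heavy}, each $N_\eps(I)$ contains one of them. By Point~3 of Lemma~\ref{L:Count}, each of them lies in $N_\eps(I)$ for at most $2^d$ vectors $\eps$. Therefore $2^k<6^d$.
\end{proof}

\section{Graphs of rank at most three}\label{S:Rank}

The induction below works over any bunchy base. We state it in that form, since a finer base has smaller fibres.

\begin{theorem}\label{T:Rank}
Let $\Phi\colon G\to H$ be a right resolver of rank at most $3$, with $H$ bunchy. Then $G$ has a bunchy synchronizing factor.
\end{theorem}

\begin{proof}
Use induction on the number of states of $G$. Suppose first that $\Phi$ has no forks. Since $H$ is bunchy, out-neighbours of a state of $G$ that have the same type lie in one fibre, and so coincide. Thus $G$ itself is bunchy.

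Otherwise take an $(I,J)$-fork $u$, and edges $a,b$ from $I$ to $J$ with $u\cdot a\ne u\cdot b$. They define a switch whose set $W$ consists of $(I,J)$-forks. All subsets of $W$ have rank at most $3$, so by Theorem~\ref{T:Blocked} some $\Phi_\eps$ has a stable pair.

The quotient $G_1$ of $G$ by stability for $\Phi_\eps$ is a synchronizing factor with fewer states. The resolvers $\Phi_\eps$ and $\Phi$ agree on states, so they have the same rank. By Lemma~\ref{L:Mono}, the induced resolver $G_1\to H$ has rank at most $3$. The induction hypothesis and Lemma~\ref{L:Basic} complete the proof.
\end{proof}

\begin{proof}[Proof of Point~1 of Theorem~A]
Let $G$ have rank at most $3$. The graph $M(G)$ is bunchy, so Theorem~\ref{T:Rank} gives a bunchy synchronizing factor of $G$.

Let $G_1$ be any minimal synchronizing factor of $G$. Its rank is at most $3$ by Lemma~\ref{L:Mono}, so it has a bunchy synchronizing factor. By minimality, $G_1$ is itself bunchy. Proposition~\ref{P:Core} now yields $G_1\cong C(G)$. The assertion about four forks follows from \eqref{E:Bound}.
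\end{proof}

\begin{example}\label{Ex:Many}
Let $k\ge4$ be even, and take states $i$ and $i'$ for $i\in\mathbb Z/k\mathbb Z$. Draw the edges $i\to i'$, $i\to(i+1)'$ and $i'\to i$. Draw also two parallel edges from $i'$ to $0'$ if $i$ is even, and to $1'$ if $i$ is odd. The unprimed states have one type $I$, and the primed states another type $J$. The forks are the $k$ states of type $I$.

A step from $I$ to $J$ makes the parity uniform, and the other steps preserve it. So the function $i\mapsto(-1)^i$ is invisible. Conditioned on the types $J,J,I$ followed by $n$ repetitions of $J,I$, the walk has law $2^{-n-1}(1+T)^{n+1}\delta_0$, where $T$ is the cyclic shift. These laws span a hyperplane. Hence the graph has rank $1$, for every $k$.

Not every colouring of this graph synchronizes. With $i\cdot a=i'$ and $i\cdot b=(i+1)'$, states of opposite parity are never merged.
\end{example}

\section{Equivalence of the two conjectures}\label{S:Equiv}

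We now show that the core is always reached once the colouring is allowed to remember finitely many past types. We use one result of MacDonald \cite{Mac}, which extends Trahtman's theorem: \emph{if every state of $M(G)$ has a single out-neighbour, then $G$ has a bunchy synchronizing factor.}

\begin{theorem}\label{T:Memory}
For every graph $G$ there is a graph $G'$ that has both $G$ and $C(G)$ as synchronizing factors.
\end{theorem}

\begin{proof}
Write $M=M(G)$ and $C=C(G)$. If every state of $M$ has a single out-neighbour, take $G'=G$ and apply the result just quoted together with Proposition~\ref{P:Core}. Assume from now on that some state of $M$ has two distinct out-neighbours.

By Proposition~\ref{P:Approx}, there is an $\ell\ge1$ such that each class of $\approx$ is collapsed by at most $\ell$ selections. For every $h\ge1$, the graph $M$ has a path of length $h$ with distinct endpoints: take a path of length $h-1$ ending at a state with two out-neighbours, and one of its continuations will do. Join such paths for $h=1,\ldots,\ell$, and put $\ell$ further steps in front. This gives a path of some length $L$, through states $I_{-L},\ldots,I_0$, with the following property:
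\begin{equation}\label{E:Marker}
\text{for each $1\le h\le\ell$ there is an $n$ with $\ell-L\le n\le-h$ and $I_n\ne I_{n+h}$.}
\end{equation}

Lift this path to a path $\gamma$ of $C$, ending at a class $c_0$. Let $f_1,\ldots,f_m$, with $m\le\ell$, be selections that collapse $c_0$. Say that $f_i$ goes from type $I_{i-1}$ to type $I_i$, and maps the class $c_{i-1}$ into the class $c_i$. The windows
\[t_i=(I_{i-L},\ldots,I_i),\qquad 0\le i\le m,\]
are pairwise distinct. Indeed, $t_i=t_{i+h}$ would give $I_n=I_{n+h}$ for all $i-L\le n\le i$, contrary to \eqref{E:Marker}.

The states of $G'$ are the pairs $(t,u)$, where $t$ is the type sequence of some path of length $L$ ending at $u$. Each edge $u\to u'$ gives an edge $(t,u)\to(t',u')$, where $t'$ is obtained from $t$ by deleting the first entry and appending the type of $u'$. This graph is strongly connected. Its projection onto $G$ is a right resolver, and is synchronizing because any path of length $L$ collapses a fibre.

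A right resolver $G'\to C$ sending $(t,u)$ to the class of $u$ is specified by choosing bijections of outgoing edges, compatible with their targets, independently at each state. Fix edges $e_i\colon c_{i-1}\to c_i$ of $C$. Since the $t_i$ are distinct, we can choose these bijections so that
\[(t_{i-1},u)\cdot e_i=(t_i,f_i(u))\]
for all $1\le i\le m$ and all states $(t_{i-1},u)$ with $u\in c_{i-1}$.

The path $\gamma$ maps its initial fibre into the set of states $(t_0,u)$ with $u\in c_0$. The path $e_1\cdots e_m$ maps this set to a single state. Any other fibre can first be moved to the start of $\gamma$. Thus $G'\to C$ is synchronizing.
\end{proof}

\begin{proof}[Proof of Point~2 of Theorem~A]
Assume the bunchy factor conjecture. Then every minimal graph is bunchy, so every minimal synchronizing factor of $G$ is isomorphic to $C(G)$ by Proposition~\ref{P:Core}. This is the implication proved in \cite{Mac}.

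Conversely, assume the $O(G)$ conjecture. Take a graph $G$, a minimal synchronizing factor $G_1$ of $G$, and a graph $G'$ as in Theorem~\ref{T:Memory}. Both $G_1$ and $C(G)$ are minimal synchronizing factors of $G'$, so they are isomorphic. Hence $G_1$ is bunchy.
\end{proof}

\end{document}
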